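\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\paste}[1]{\mathbin{\triangleleft_{#1}}}

\title{Periodic points in contractible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poirier and Salo proved that contractible subshifts have dense periodic points on finitely-generated residually finite groups of finite periodic asymptotic dimension. We give a short extremal proof: take a point that violates periodicity on as few cosets as possible, and paste a periodic patch on it at an average position. The proof works on every residually finite amenable group. A double count shows that finite periodic asymptotic dimension implies amenability, which recovers their theorem and confirms their conjecture that this dimension is infinite for nonabelian free groups.
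\end{abstract}

\section{Introduction}

Let $G$ be a group and $\Sigma$ a finite alphabet, and let $G$ act on $\Sigma^G$ by $(gx)_a = x_{g^{-1}a}$. A \emph{subshift} is a closed invariant set $X \subset \Sigma^G$, and a point is \emph{periodic} if its stabilizer has finite index.

One may hope that a subshift has dense periodic points (DPP) when its points can be glued together freely. The standard condition of this kind is \emph{strong irreducibility}: any two points can be combined into one, on any two sets separated by a fixed margin. Ceccherini-Silberstein and Coornaert \cite{CeCo12} showed that on a residually finite group, a strongly irreducible subshift of finite type has DPP as soon as it has one periodic point. The difficulty is to find the first one. Indeed, Hochman \cite{Ho25} constructed a strongly irreducible $\Z^2$-subshift with no periodic points.

\subsection{Contractibility}

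Poirier and Salo \cite{PoSa24} proposed asking that the gluing be computed by a \emph{block map}, that is, a continuous map commuting with the shifts. Write $I = \{0,1\}^G$, and write $\bar s$ for the configuration with constant value $s$.

\begin{definition}[\cite{PoSa24}]
A \emph{gluing morphism} for a subshift $X$ is a block map $h : I \times X \times X \to X$ with $h(\bar 0,x,y) = x$ and $h(\bar 1,x,y) = y$ for all $x,y \in X$. If one exists, $X$ is \emph{contractible}.
\end{definition}

The subshift is not required to be of finite type.

\subsection{Results}

Our goal is a simpler proof of the following theorem, which is Theorem~1.4 of \cite{PoSa24}. The dimension hypothesis is recalled in Definition~\ref{def:Pdim}.

\begin{theorem}[Poirier--Salo]
\label{thm:PS}
Periodic points are dense in every contractible $G$-subshift, provided that $G$ is infinite, finitely generated, residually finite, and of finite periodic asymptotic dimension.
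\end{theorem}

We obtain it by combining two statements.

\begin{theorem}
\label{thm:IntroDPP}
On a residually finite amenable group, every contractible subshift has dense periodic points.
\end{theorem}

\begin{theorem}
\label{thm:IntroAmenable}
A finitely-generated group of finite periodic asymptotic dimension is amenable.
\end{theorem}

These appear below as Theorem~\ref{thm:DPP} and Theorem~\ref{thm:Amenable}. Both are proved from the definitions.

The only earlier proof of Theorem~\ref{thm:PS} that we know is the one in \cite[Section~6]{PoSa24}. It marks centers periodically in the components of a coloring of $G$, and assigns patterns to the components according to their shapes. It then merges the color classes one at a time, using an ``almost-union'' operation on partial configurations and tracking how their domains erode. Density is quoted from \cite{CeCo12}. (The theorem there is stated for finite type; Poirier and Salo note that their construction can also be adapted to give density directly.)

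Our proof needs no centers, no almost-unions and no induction. We fix a finite-index normal subgroup, and take a point that is nonconstant on the fewest cosets. Pasting a periodic patch on it repairs the bad cosets under the patch, and can spoil a coset only if it lies both on the border of the patch and next to a bad one. If the patch is a F\o lner set, the gain exceeds the loss on average, so there were no bad cosets to begin with. The same pasting gives density.

From \cite{PoSa24} we keep two basic observations: a gluing morphism can combine infinitely many distant patterns, and it respects periods. The comparison of volume with boundary over all positions of a block is familiar from the coupling analysis of block dynamics for spin systems, see Dyer, Sinclair, Vigoda and Weitz \cite{DySiViWe04}. There one counts disagreements between two configurations, whereas we count failures of periodicity in one.

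Theorem~\ref{thm:IntroDPP} covers more groups than Theorem~\ref{thm:PS}. For example, $\Z \wr \Z$ is residually finite and amenable, but it contains every $\Z^d$, so even its ordinary asymptotic dimension is infinite. Theorem~\ref{thm:IntroAmenable} settles the conjecture in \cite[Section~9.1]{PoSa24} that the periodic asymptotic dimension of a nonabelian free group is infinite. It is a close relative of the known fact that a group with a finite-dimensional box space is amenable (see \cite[Chapter~11]{Ro03} and \cite{CaFaWu26}). We prove it directly, by the mass-transport method \cite{BeLyPeSc99}.

Section~\ref{sec:Related} is not needed for Theorem~\ref{thm:PS}. There we run the same count for the finite extension property, and shorten the verification of the characterization of retracts of full shifts from \cite{PoSa24}.

\section{Preliminaries}

\subsection{Groups}

We write $A \Subset G$ for a finite subset and $1_G$ for the identity. The group $G$ is \emph{residually finite} if its finite-index normal subgroups have trivial intersection. In that case, for every $E \Subset G$ there is a finite-index normal subgroup $K$ such that the sets $kE$, $k \in K$, are pairwise disjoint: choose $K$ with $K \cap EE^{-1} \subset \{1_G\}$.

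The group $G$ is \emph{amenable} if for all $S \Subset G$ and $\epsilon > 0$ there is $F \Subset G$ with
\begin{equation}
\label{eq:Folner}
|FS \setminus F| < \epsilon |F|.
\end{equation}
We can also make $F$ contain any given finite set $W \ni 1_G$. Namely, take $F_0$ with $|F_0WS \setminus F_0| < \epsilon|F_0|$, translate it on the left so that $1_G \in F_0$, and put $F = F_0W$.

\subsection{Pasting}
\label{sec:Pasting}

A gluing morphism $h$, like any block map, has a \emph{neighborhood} $N \Subset G$: there is a \emph{local rule}, independent of $a$, which computes $h(t,z,y)_a$ from $(t_{ab},z_{ab},y_{ab})_{b \in N}$. We always take $1_G \in N = N^{-1}$.

Write $\chi_A \in I$ for the indicator function of $A \subset G$. For $z,y \in X$, the result of \emph{pasting $y$ on $z$ along $A$} is
\[ z \paste{A} y = h(\chi_{AN}, z, y) \in X. \]
On $aN$, the function $\chi_{AN}$ agrees with $\bar 1$ if $a \in A$, and with $\bar 0$ if $a \notin AN^2$. Hence
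\begin{equation}
\label{eq:Paste}
z \paste{A} y \mbox{ agrees with $y$ on $A$, and with $z$ outside $AN^2$.}
\end{equation}

\begin{lemma}
\label{lem:Copies}
Let $X$ have a gluing morphism with neighborhood $N$. Let $K \leq G$ and $E \Subset G$ be such that the sets $kEN^2$, $k \in K$, are pairwise disjoint. Then for each $x \in X$ there is $y \in X$ with $y_{ka} = x_a$ for all $k \in K$ and $a \in E$.
\end{lemma}

\begin{proof}
We need $y$ to agree with $kx$ on $kE$ for every $k \in K$. By compactness it suffices to arrange this for finitely many $k$. Starting from $x$, paste $kx$ along $kE$ for each of them in turn. By \eqref{eq:Paste}, no step disturbs an earlier one.
\end{proof}

\section{Defects, amenability, and dense periodic points}

\subsection{Defects}

Let $K$ be a finite-index normal subgroup of $G$. If $A \subset G$ is a union of cosets of $K$, write $\|A\|$ for the number of these cosets. For $g \in G$ and $N \Subset G$, the sets $gA$ and $AN$ are again unions of cosets, and $\|AN\| \leq |N|\,\|A\|$. For two unions of cosets $A,B$ we have
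\begin{equation}
\label{eq:Average}
\sum_{gK \in G/K} \|A \cap gB\| = \|A\|\,\|B\|,
\end{equation}
because exactly one element of $G/K$ moves a given coset in $B$ to a given coset in $A$.

\begin{definition}
An element $a \in G$ is a \emph{defect} of a configuration $z$ if $z$ is not constant on $Ka$. The set of defects is denoted by $D(z)$.
\end{definition}

Thus $D(z)$ is a union of cosets, and it is empty exactly when $K$ fixes $z$. By normality, $D(gz) = gD(z)$.

\subsection{Contractible subshifts have DPP}

\begin{theorem}
\label{thm:DPP}
Let $G$ be residually finite and amenable, and let $X \subset \Sigma^G$ be contractible. Then periodic points are dense in $X$.
\end{theorem}

\begin{proof}
Given $x \in X$ and $1_G \in W \Subset G$, we find a periodic point agreeing with $x$ on $W$. Let $N$ be a neighborhood of a gluing morphism $h$, as in Section~\ref{sec:Pasting}. Choose a finite set $F \supset W$ with
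\begin{equation}
\label{eq:Thin}
|N|\,|FN^2 \setminus F| < |F|,
\end{equation}
and a finite-index normal subgroup $K$ such that the sets $kFN^5$, $k \in K$, are pairwise disjoint. The \emph{patch} $P = KF$ and its \emph{border} $\partial P = PN^2 \setminus P$ satisfy $\|P\| = |F|$ and $\|\partial P\| = |FN^2 \setminus F|$. Lemma~\ref{lem:Copies}, with $E = FN^3$, gives $y \in X$ which agrees with $x$ on $F$ and has no defects in $PN^3$.

Choose $z \in X$ with $\|D(z)\|$ minimal, and put $D = D(z)$. For $g \in G$ let
\[ z^g = z \paste{gP} gy. \]
We claim that
\begin{equation}
\label{eq:Repair}
D(z^g) \subset (D \setminus gP) \cup (DN \cap g\,\partial P).
\end{equation}
We check this on three regions, each of which is a union of cosets.
\begin{itemize}
\item On $gP$, the point $z^g$ agrees with $gy$, so it has no defects there.
\item Outside $gPN^2$, it agrees with $z$, so its defects there belong to $D$.
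\item Let $a \in g\,\partial P$ with $a \notin DN$. Then $aN$ misses $D$ and lies in $gPN^3$, so none of the inputs $\chi_{gPN}, z, gy$ has a defect in $aN$. The local rule of $h$ therefore reads the same data at every element of $Ka$, and $a \notin D(z^g)$.
\end{itemize}

Since $\|D(z^g)\| \geq \|D\|$, the inclusion \eqref{eq:Repair} gives
\[ \|D \cap gP\| \leq \|DN \cap g\,\partial P\| \qquad \mbox{for all } g \in G. \]
Summing over $G/K$ with \eqref{eq:Average}, we obtain
\[ \|D\|\,|F| \;\leq\; \|DN\|\,|FN^2 \setminus F| \;\leq\; \|D\|\,|N|\,|FN^2 \setminus F|. \]
By \eqref{eq:Thin}, this forces $D = \emptyset$. Now \eqref{eq:Repair} with $g = 1_G$ says that $K$ fixes $z \paste{P} y$, and this point agrees with $x$ on $F \supset W$.
\end{proof}

\begin{remark}
The set $F$ depends only on $N$ and $W$. So every finite-index normal subgroup $K$ that avoids a certain finite set of nontrivial elements works, for all $x \in X$ at once.
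\end{remark}

\subsection{Finite periodic asymptotic dimension implies amenability}

Let $G$ be finitely generated, with left-invariant word metric $d$ and balls $B_r$ around $1_G$. Given a coloring $c \in \{1,\ldots,n\}^G$, join $a$ and $b$ by an edge when $c_a = c_b$ and $d(a,b) \leq r$. The connected components of this graph are the \emph{$r$-components} of $c$.

\begin{definition}[\cite{PoSa24}]
\label{def:Pdim}
The group $G$ has \emph{finite periodic asymptotic dimension} if there is $n$ such that, for every $r$, some periodic $c \in \{1,\ldots,n\}^G$ has $r$-components of bounded cardinality.
\end{definition}

\begin{theorem}
\label{thm:Amenable}
If $G$ has finite periodic asymptotic dimension, then $G$ is amenable.
\end{theorem}

\begin{proof}
Let $n$ be as in the definition, and let $S \Subset G$ and $\epsilon > 0$. We may assume $1_G \in S$. Choose $L$ with $(1+\epsilon)^L > n$, and $r$ with $S^L \subset B_r$. Take an $n$-coloring with finite $2r$-components and finite-index stabilizer $K$, and write $C(a)$ for the $2r$-component of $a$. For distinct components $C$ of one color, the sets $CS^L$ are disjoint. So each $b \in G$ lies in $CS^L$ for at most $n$ components $C$.

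Put $f(a,b) = 1/|C(a)|$ if $b \in C(a)S^L$, and $f(a,b) = 0$ otherwise. Then $\sum_{a \in G} f(a,b) \leq n$ for every $b$, and $f(ka,kb) = f(a,b)$ for $k \in K$. Let $T$ be a set of representatives for the cosets $Ka$. Both $T \times G$ and $G \times T$ meet each $K$-orbit in $G \times G$ exactly once, so
\[ \sum_{a \in T} \frac{|C(a)S^L|}{|C(a)|} = \sum_{T \times G} f = \sum_{G \times T} f \leq n|T|. \]
Hence some component $C$ has $|CS^L| \leq n|C| < (1+\epsilon)^L|C|$. One of the $L$ inclusions in $C \subset CS \subset \cdots \subset CS^L$ then increases cardinality by a factor less than $1+\epsilon$. That is, some $F = CS^j$ satisfies \eqref{eq:Folner}.
\end{proof}

Together with Theorem~\ref{thm:DPP}, this completes the proof of Theorem~\ref{thm:PS}.

\section{Two results on subshifts of finite type}
\label{sec:Related}

A \emph{pattern} is an element of $\Sigma^A$, for any $A \subset G$. It is \emph{globally valid} for $X$ if it extends to a point of $X$. Given $V \Subset G$, it is \emph{locally valid} if its restriction to each translate $aV \subset A$ is globally valid. The subshift $X$ is of \emph{finite type} (an \emph{SFT}), with \emph{window} $V$, if it contains all locally valid elements of $\Sigma^G$.

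\subsection{FEP subshifts have DPP}

An SFT has the \emph{finite extension property} (FEP) of Brice\~no, McGoff and Pavlov \cite{BrMcPa18} if, for some window $V$ and some $1_G \in M \Subset G$, every locally valid pattern on a set $AM$ has a globally valid restriction to $A$. By compactness, it makes no difference whether $A$ is required to be finite. The next theorem is proved in \cite[Section~6.4]{PoSa24} for the groups of Theorem~\ref{thm:PS}.

\begin{theorem}
On a residually finite amenable group, every FEP subshift $X$ has dense periodic points.
\end{theorem}

\begin{proof}
We may assume $X \neq \emptyset$. If no translate of $V$ meets both $AM$ and $BM$, the FEP glues any two points on $A$ and $B$, so $X$ is strongly irreducible. By \cite[Theorem~1.1]{CeCo12}, quoted in the introduction, it suffices to find one periodic point.

Take a finite symmetric $N \supset M \cup V^{-1}V$, a set $F \Subset G$ with $|N|\,|FN \setminus F| < |F|$, and a finite-index normal subgroup $K$ with the sets $kFN$ pairwise disjoint. Choose $z \in X$ with $\|D(z)\|$ minimal, and put $D = D(z)$. Given $g \in G$, let $E = gF$ and $B = D \cap K(EN \setminus E)$. Define a pattern $q$ on $G \setminus B$ to be $kz$ on each $kE$, $k \in K$, and $z$ elsewhere.

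The pattern $q$ is locally valid. Indeed, let $aV \subset G \setminus B$. If $aV$ misses $KE$, then $q = z$ on $aV$. If it meets $kE$, then it lies in $kEN$, and its elements outside $kE$ are not defects of $z$, so $q = kz$ on $aV$.

Since $(G \setminus BN)M \subset G \setminus B$, the FEP gives $z' \in X$ agreeing with $q$ outside $BN$. Then $D(z') \subset (D \setminus KE) \cup BN$, and minimality gives
\[ \|D \cap gKF\| \leq |N|\,\|D \cap gK(FN \setminus F)\|. \]
Summing with \eqref{eq:Average} yields $\|D\|\,|F| \leq \|D\|\,|N|\,|FN \setminus F|$, so $D = \emptyset$.
\end{proof}

\subsection{Retracts of full shifts}

A subshift $X$ is a \emph{retract} of a full shift $\Gamma^G$ if there are block maps $f : X \to \Gamma^G$ and $r : \Gamma^G \to X$ with $r \circ f = \id_X$. The following is \cite[Theorem~1.5]{PoSa24}. The maps in the proof are those of Poirier and Salo. Only the verification differs, in that it uses neither SFT approximations nor a limiting argument.

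\begin{theorem}[Poirier--Salo]
For any group $G$, the retracts of full shifts are exactly the contractible SFTs with a fixed point.
\end{theorem}

\begin{proof}
Let $X \subset \Sigma^G$ be a retract, with $f,r$ as above. The image under $r$ of a constant configuration is a fixed point. Extend the local rule of $f$ arbitrarily, to get $\tilde f : \Sigma^G \to \Gamma^G$. Then $X$ is defined by the local condition $r(\tilde f(x)) = x$, so it is an SFT. For a gluing morphism, apply $r$ to the configuration which equals $f(x)$ where $t = 0$ and $f(y)$ where $t = 1$.

Conversely, let $X \ni \bar 0$ be an SFT with gluing morphism $h$. Enlarge the neighborhood $N$ so that it is also a window. For $x \in \Sigma^G$, let $U$ be the set of $u \in G$ such that $x|uN^4$ is globally valid. If $aN$ misses $U$, put $r(x)_a = 0$. Otherwise $x|aN$ is globally valid, and we define $r(x)_a$ by applying the local rule of $h$ to $(\chi_U, \bar 0, x)$ at $a$. This is a block map, and it fixes every $x \in X$, since then $U = G$.

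It remains to see that each $r(x)|aN$ is globally valid. If $aN^2$ misses $U$, this pattern is all zero. If $aN^2$ meets $U$, then $x$ agrees on $aN^2$ with some $y \in X$, and $r(x)$ agrees on $aN$ with $h(\chi_U, \bar 0, y) \in X$.
\end{proof}

\end{document}
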